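\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\GeV}{\text{GeV}}
\newcommand{\TeV}{\text{TeV}}
\newcommand{\MC}{M_{\rm C}}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\hm}{\hat m_t}
\newcommand{\fp}{f_{\pi_t}}
\newcommand{\mpi}{m_{\pi_t}}

\title{\Large\bf Sharp Bound on the Top-Pion Mass\\ in Topcolor-Assisted Technicolor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the pole mass of the top-pion in topcolor-assisted technicolor (TC2), at leading order in $1/N_c$ and for a general attractive kernel in the scalar channel. We expand neither in the mass induced by extended technicolor (ETC) nor in the top-pion momentum, and we keep the mixing with the technipion. In the improved ladder approximation the bound reads $\mpi^2\le 2(m_t^2-\hm^2)\,v^2/(v^2-\fp^2)$, where $\hm$ is the top mass generated without ETC. It holds when its right-hand side is at most $4m_t^2/3$, up to an explicit correction for the running of the mass function. A second bound extends the result to smaller $\hm$. The coefficient is optimal: the Nambu--Jona-Lasinio (NJL) limit saturates it to about $2\%$ for a coloron mass of $5\,\TeV$. The same limit disproves the universal bound $\mpi<70\,\GeV$ of Fukano and Yamawaki. At that coloron mass, $70\,\GeV$ is exceeded once ETC raises the top mass by about $7\,\GeV$, and the largest value compatible with spontaneous top condensation is $264\,\GeV$.
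\end{abstract}

\section{Introduction}

The top quark is the only known fermion whose mass is of the order of the weak scale, and any dynamical theory of electroweak symmetry breaking has to explain this. Technicolor (TC)~\cite{TC} accounts for the $W$ and $Z$ masses, and extended technicolor (ETC)~\cite{ETC} passes the breaking on to quarks and leptons, but the top mass so obtained is too small. A top quark condensate~\cite{topmode} has the opposite difficulty: with a cutoff in the TeV region it supplies only a fraction of the weak scale. Topcolor-assisted technicolor (TC2)~\cite{Hill,review} combines the two. A broken color interaction, mediated by colorons of mass $\MC$, is strong enough to condense the top quark, while TC provides most of $v=246\,\GeV$.

With two condensates there are two triplets of Nambu--Goldstone (NG) bosons. One combination is eaten. The other, the top-pion $\pi_t$, obtains its mass from the ETC-induced top mass $m_0$. Hill estimated it to first order in $m_0$ and found values near $200\,\GeV$~\cite{Hill}. His formula grows like $\MC\sqrt{m_0/m_t}$ and displays no upper limit. Studies of top decay~\cite{Balaji} used similar estimates. The LHC analysis of Chivukula et al.~\cite{LHC} treats $\mpi$ as a free parameter, expected to lie below the top-Higgs mass.

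Fukano and Yamawaki~\cite{FY} made the important observation that near-critical topcolor amplifies $m_0$, so that the measured top mass itself should limit $\mpi$. From the Dashen~\cite{Dashen} and Pagels--Stokar~\cite{PS} formulas they obtained
\begin{equation}
\mpi^2=\frac{m_t^{(0)}\,\hm}{\ln(\MC/\hm)}\,,\qquad
m_t^{(0)}=\frac{\MC^2}{\hm^2}\,m_0\,,\qquad m_t=\hm+m_t^{(0)}\,,
\label{FY}
\end{equation}
with $\hm$ the mass due to the top condensate. Maximizing over $m_t^{(0)}$, they concluded that $\mpi<70\,\GeV$ in any TC2 model. The argument uses a first-order formula where $m_t^{(0)}$ is comparable to $\hm$, and it omits the mixing with the technipion. We shall see that it also loses a large logarithm.

In this paper we obtain the bound directly from the Bethe--Salpeter (BS) equation at timelike momentum. Let $\Sigma$ and $\hS$ be the top mass functions with and without $m_0$, and let $\delta=\sup(\Sigma^2-\hS^2)$. For a general attractive scalar-channel kernel we find
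\begin{equation}
\mpi^2\le\frac{2\delta}{1-2\eta-\eta^2/2}\cdot\frac{v^2}{v^2-\fp^2}\,,
\label{main}
\end{equation}
provided the right-hand side is at most $4m_t^2/3$. Here $\fp$ is the top-pion decay constant, and $\eta\le1/6$ measures the variation of $\Sigma^2$ with momentum. It vanishes in the Nambu--Jona-Lasinio (NJL) model, is $O(m_t^2/\MC^2)$ for coloron exchange, and is about $0.045$ for QCD at one loop. In the improved ladder approximation we prove that $\delta=m_t^2-\hm^2$. A second inequality, Eq.~(\ref{second}), extends the result towards $\hm=0$, where the bound is $2m_t^2v^2/(v^2-\fp^2)$ up to corrections of order $\eta$ and of an inverse logarithm.

The NJL limit can be solved in closed form. It shows that the coefficient in Eq.~(\ref{main}) cannot be lowered, and it provides counterexamples to the $70\,\GeV$ bound. For instance, $\MC=5\,\TeV$ and $m_0=0.29\,\GeV$ give $\mpi=124\,\GeV$, with $\hm=150\,\GeV$ and $m_t=172\,\GeV$.

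Several ingredients are known. Cahill and Gunner~\cite{CG} treated the pion BS equation variationally with the chiral-limit mass function as trial amplitude, to first order in the quark mass and in the squared pion mass. Langfeld and Kettner~\cite{LK} showed that the outcome equals the Dashen formula. At leading logarithm, the form of Eq.~(\ref{main}) is also what the NJL effective potential~\cite{topmode,KTY} suggests for a doublet coupled to TC, as in Refs.~\cite{CarG,LHC}. What we add is an inequality for the pole mass itself, at finite $m_0$, in which the kernel no longer appears. We know of no earlier bound of this kind.

The paper proceeds as follows. Sec.~\ref{model} sets up the model and the BS equation. Sec.~\ref{shift} relates $\delta$ to the top mass, and Sec.~\ref{loop} estimates the top loop at timelike momentum. The bounds are derived in Sec.~\ref{mass} and compared with the NJL limit in Sec.~\ref{NJL}. Sec.~\ref{sum} contains a summary and discussion.

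\section{A TC2 Model with a General Kernel}
\label{model}

\subsection{The Model}

We consider $q_L=(t,b)_L$ and $t_R$, with $m_b=0$. They interact in the color-singlet channel $(\bar q_Lt_R)(\bar t_Rq_L)$ through a kernel $K(p,q)$, where $p$ and $q$ are the relative momenta of the two pairs. Momenta are Euclidean, with $x=p^2\le\Lambda^2$ and $y=q^2\le\Lambda^2$. We write
\begin{equation}
\ip{a}{b}=4N_c\int\frac{d^4p}{(2\pi)^4}\,a\,b=\frac{N_c}{4\pi^2}\int_0^{\Lambda^2}\!dx\,x\,\overline{ab}\,,\qquad
(Ku)(p)=\ip{K(p,\cdot)}{u}\,,
\end{equation}
where the bar is the average over directions. We assume that $K(p,q)\ge0$ is symmetric and $O(4)$ invariant and defines a compact operator. This includes:
\begin{itemize}
\item[(a)] the NJL model, with $K$ constant and $\Lambda=\MC$;
\item[(b)] sums of exchanges $g_i/[(p-q)^2+M_i^2]$ with $g_i>0$, as in the bilocal coloron model~\cite{bilocal}, with $\Lambda$ the ETC scale;
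\item[(c)] the improved ladder approximation~\cite{HM}, $N_cK/4\pi^2=\kappa(\max(x,y))$, with $\kappa$ positive, smooth and nonincreasing and $x^2\kappa'$ bounded. The gauged NJL model with a running QCD coupling is of this type.
\end{itemize}
In these examples $K$ is also a positive semidefinite operator. In (b) its Fourier transform is positive, and in (c) it is a positive superposition of separable step kernels.

For such an interaction the ladder equations below are exact at large $N_c$. As a description of gauge boson exchange, they keep the leading Dirac amplitude and omit wave function renormalization. Case (a) is the setting in which Eq.~(\ref{FY}) was evaluated.

We represent the TC sector by its NG field, with total decay constant $F$. Its neutral phase $\theta$ has kinetic term $F^2(\partial\theta)^2/2$, and ETC couples it to the top quark through $m_0\,\bar te^{i\gamma_5\theta}t$ with constant $m_0>0$. Electroweak gauge loops are neglected.

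The Schwinger--Dyson (SD) equations with and without $m_0$ are
\begin{align}
\Sigma&=m_0+Ku_0\,, & u_0&=\Sigma/D\,, & D&=x+\Sigma^2\,,\label{SD}\\
\hS&=K\hat u\,, & \hat u&=\hS/\hat D\,, & \hat D&=x+\hS^2\,.\label{SD0}
\end{align}
The premise of TC2 is that the top quark condenses without the help of ETC. We therefore take both $\Sigma(x)$ and $\hS(x)$ to be positive continuous solutions, and define
\begin{equation}
m_t=\Sigma(0)\,,\qquad \hm=\max_x\hS(x)\,,\qquad \delta=\max_x\,[\Sigma^2(x)-\hS^2(x)]\,.
\end{equation}
The mass $m_t$ equals the top pole mass in case (a), and differs from it at order $\alpha_s$ when QCD is included.

\subsection{BS equation with technipion mixing}

Take the total momentum $P=(0,0,0,i\sqrt s)$ and put $p_\pm=p\pm P/2$. Then $p_+^2=z$ and $p_-^2=z^*$, where
\begin{equation}
z=x-\frac s4+i\sqrt s\,p_4\,.
\end{equation}
With $w(z)=\Sigma(z)^2$, the top loop between two $i\gamma_5$ vertices is
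\begin{equation}
G_s(p)=\frac{p_+\!\cdot p_-+\Sigma(z)\Sigma(z^*)}{[z+w(z)][z^*+w(z^*)]}
=\frac{x+s/4+|w(z)|}{|z+w(z)|^2}\,.
\label{G}
\end{equation}
It is real and positive even for timelike $P$, and $G_0=1/D$. This is what makes a variational treatment possible.

The neutral pseudoscalar vertex $\Gamma$ and the phase $\theta$ obey
\begin{equation}
\Gamma=m_0\theta+KG_s\Gamma\,,\qquad
\bigl(\ip{m_0}{u_0}-F^2s\bigr)\theta=\ip{m_0}{G_s\Gamma}\,.
\label{BS}
\end{equation}
The term $\ip{m_0}{u_0}=m_0|\langle\bar tt\rangle|$ comes from expanding $e^{i\gamma_5\theta}$ to second order. In terms of $u=G_s\Gamma$, Eq.~(\ref{BS}) is the stationarity condition of the real quadratic form
\begin{equation}
Q_s(u,\theta)=\ip{u}{(G_s^{-1}-K)u}-2\theta\ip{m_0}{u}+\bigl(\ip{m_0}{u_0}-F^2s\bigr)\theta^2\,.
\label{Q}
\end{equation}
We restrict $u$ to functions invariant under spatial rotations and under $p_4\to-p_4$. The smallest $s>0$ at which Eq.~(\ref{BS}) has a nonzero solution is $\mpi^2$.

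At $s=0$, substitute $u=\phi\,u_0$ and use $(D-K)u_0=m_0$. With the measure of $\ip{\cdot}{\cdot}$,
\begin{equation}
Q_0=\frac12\iint K(p,q)u_0(p)u_0(q)[\phi(p)-\phi(q)]^2+\int m_0u_0\,(\phi-\theta)^2\,.
\label{Q0}
\end{equation}
Thus $Q_0\ge0$, and its only zero mode is $(u,\theta)=(u_0,1)$. This is the NG boson eaten by the $Z$. The coefficient of its kinetic term is the weak scale:
\begin{equation}
v^2=-\partial_sQ_s(u_0,1)\big|_{s=0}=F^2+\fp^2\,,\qquad
\fp^2=-\ip{u_0}{(\partial_sG_s^{-1})\,u_0}\big|_{s=0}\,.
\label{v}
\end{equation}
We use this exact $\fp$ in place of its Pagels--Stokar estimate.

\section{ETC-induced shift of the top mass}
\label{shift}

We now show that in case (c), which contains (a), the maximum defining $\delta$ is attained at $x=0$. Put $a(x)=\int_0^xdy\,y\,u_0(y)$ and define $\hat a$ likewise. The SD equations give $\Sigma'=\kappa'a$ and $\hS'=\kappa'\hat a$, so both mass functions are nonincreasing and $\hm=\hS(0)$. For $\rho=\Sigma/\hS$ and $W=\hat a\Sigma-a\hS$ we find
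\begin{equation}
W'=\frac{x\,\Sigma\hS^2(\Sigma+\hS)}{D\hat D}\,(\rho-1)\,,\qquad
\rho'=\frac{|\kappa'|}{\hS^2}\,W\,,\qquad W(0)=0\,.
\end{equation}
Integrating twice gives a linear Volterra equation for $\rho-1$. Its kernel is nonnegative, and its Neumann series converges because $x^2\kappa'$ is bounded. Hence $\rho-1$ and $W$ have the sign of $\rho(0)-1$ for all $x>0$, and vanish if $\rho(0)=1$.

At the cutoff, $\Sigma=m_0+\kappa a$ and $\hS=\kappa\hat a$, so that $W(\Lambda^2)=m_0\hat a(\Lambda^2)>0$. It follows that $\rho>1$ and that $\rho$ is nondecreasing. For $y\le x$ we then have $\rho(x)\rho(y)\ge\rho(y)^2\ge D(y)/\hat D(y)$, which means $\Sigma(x)u_0(y)\ge\hS(x)\hat u(y)$. Therefore
\begin{equation}
(\Sigma^2-\hS^2)'=2\kappa'\,(\Sigma a-\hS\hat a)\le0\,,
\end{equation}
and we conclude that
\begin{equation}
\delta=m_t^2-\hm^2\qquad\text{in the improved ladder approximation.}
\label{delta}
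\end{equation}
For other kernels the bounds below hold with $\delta$ as originally defined.

\section{Top quark loop at timelike momentum}
\label{loop}

\subsection{A pointwise inequality}

We need one hypothesis on the mass function. For all $p$, and for all $s$ up to the value under consideration, let $\Sigma$ be analytic at $z$ and satisfy
\begin{equation}
|{\rm Re}\,w(z)-w(x)|\le\frac{\eta s}{4}\,,\qquad
|{\rm Im}\,w(z)|\le\eta\sqrt s\,|p_4|\,,\qquad
0\le m_t^2-w(x)\le\eta x\,.
\label{eta}
\end{equation}
Throughout we assume $\eta\le1/6$ and $s\le3m_t^2$. The last condition in Eq.~(\ref{eta}) implies $\delta<m_t^2$ and
\begin{equation}
D\ge m_t^2+(1-\eta)x\,.
\label{Dlow}
\end{equation}

Put $n=x+s/4+{\rm Re}\,w(z)$ and $n_1=D+s/4$, so that $|n-n_1|\le\eta s/4$. Since $m_t^2>(1+\eta)s/4$, every number $\nu$ between $n$ and $n_1$ satisfies
\begin{equation}
\nu>(1-\eta)x+\frac s2\,,\qquad \nu^2>\frac{s^2}{4}+(1-\eta)sx\,.
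\label{nu}
\end{equation}
In particular ${\rm Re}(z+w)=n-s/2>0$. The top propagators are thus regular, and $G_s^{-1}$ is positive and continuous. Using $|w|\ge{\rm Re}\,w$ in Eq.~(\ref{G}),
\begin{equation}
G_s^{-1}\le h(n)\,,\qquad h(\nu)=\nu-s+\frac{s^2/4+(1+\eta)^2s\,p_4^2}{\nu}\,.
\end{equation}
Eq.~(\ref{nu}) and $(1+\eta)^2\le2(1-\eta)$ give $|h'|\le1$ between $n$ and $n_1$. Hence $h(n)\le h(n_1)+\eta s/4$.

We now average over directions, with $\overline{p_4^2}=x/4$. Using $x=n_1-s/4-\Sigma^2\le n_1$,
\begin{equation}
\overline{h(n_1)}\le D-\frac s2+\frac{s\,(3s-4\Sigma^2)}{16\,n_1}+\frac{2\eta+\eta^2}{4}\,s\,.
\end{equation}
Replacing $\Sigma^2$ by $m_t^2$ in the third term costs at most another $\eta s/4$, by Eq.~(\ref{eta}). Collecting terms, we arrive at
\begin{equation}
D-\overline{G_s^{-1}}\ \ge\ s\,\omega(x)\,,\qquad
\omega(x)=c-\frac{(3s-4m_t^2)_+}{16D}\,,\qquad c=\frac12-\eta-\frac{\eta^2}{4}\,,
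\label{key}
\end{equation}
where $(t)_+=\max(t,0)$. Since $c>5/16$ and $D\ge m_t^2$, we have $0<\omega\le c$. Dividing Eq.~(\ref{key}) by $s$ and letting $s\to0$ in Eq.~(\ref{v}), we also obtain
\begin{equation}
\fp^2\ge c\,\ip{u_0}{u_0}\,.
\label{flow}
\end{equation}

\subsection{Size of $\eta$}

In the NJL model $\eta=0$. For a nonincreasing $\Sigma$, Taylor's formula along the path $x\to x-s/4\to z$ shows that one may take $\eta=\sup|w'|+2\sup x|w''|$, with the suprema over all such paths.

Consider case (b) with all $M_i\ge\MC\gg m_t$. Each propagator is superharmonic, so $\Sigma$ is nonincreasing. Under $p\to p+i\xi$ with $\xi^2\le\MC^2/2$, the modulus of each propagator at most doubles. Eq.~(\ref{SD}) then continues $\Sigma$ to the region $|{\rm Im}\sqrt z|\le\MC/\sqrt2$, where $|w|\le4m_t^2$. The paths lie in $|{\rm Im}\sqrt z|\le\sqrt s/2$. Each of their points is therefore the center of a disc of analyticity with radius of order $\MC(\MC+|z|^{1/2})$. Cauchy's estimates give $\eta=O(m_t^2/\MC^2)$, uniformly in the couplings $g_i$.

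For QCD we give a perturbative estimate. To first order in $\alpha_s$, the Landau gauge mass function is
\begin{equation}
w(z)=m_t^2-\frac{2\alpha_s}{\pi}\,m_t^2\int_0^1dt\,\ln\Bigl(1+\frac{tz}{m_t^2}\Bigr)\,.
\end{equation}
For $\tau=m_t^2/t$ we have $\tau+x-s/4\le|\tau+z|\le\tau+x+s/4$ and $|\arg(\tau+z)|\le|{\rm Im}\,z|/(\tau-s/4)$. Hence Eq.~(\ref{eta}) holds at this order with
\begin{equation}
\eta=\frac{2\alpha_s}{\pi}\int_0^1\frac{t\,dt}{1-ts/4m_t^2}\,.
\end{equation}
For $\alpha_s=0.108$ this is $0.045$ at $s=4m_t^2/3$ and $0.08$ at $s=3m_t^2$.

\section{Top-pion Mass}
\label{mass}

The operator associated with $Q_s$ is a strictly positive multiplication operator plus a compact one, and it is norm continuous in $s$. Let $e_2(s)$ be its second min--max value. It is continuous in $s$, and it is an eigenvalue whenever it is not positive~\cite{RS}. By Eq.~(\ref{Q0}), $e_2(0)>0$.

Suppose that $Q_s\le0$ on a two-dimensional subspace. Then $e_2(s)\le0$, so $e_2$ vanishes somewhere in $(0,s]$. At that point Eq.~(\ref{BS}) has a nonzero solution. Thus a massive pole exists and $\mpi^2\le s$.

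We choose the subspace
\begin{equation}
(u,\theta)=\alpha\,(u_0,1)+\beta\,(u_1,0)\,,
\end{equation}
where $u_1\ne0$ is a function of $x$ to be specified. Since $(u_0,1)$ is the zero mode, $Q_0=\beta^2Q_0(u_1,0)$ on this subspace. Writing $\|u\|_\omega^2=\ip{u}{\omega u}$ and using Eq.~(\ref{key}),
\begin{equation}
Q_s\le\beta^2Q_0(u_1,0)-s\bigl(\|u\|_\omega^2+F^2\alpha^2\bigr)\,.
\end{equation}
Eq.~(\ref{flow}) gives $\|u_0\|_\omega\le\fp$. The triangle and Schwarz inequalities then yield
\begin{equation}
\beta^2\|u_1\|_\omega^2\le\bigl(\|u\|_\omega+|\alpha|\fp\bigr)^2
\le\frac{v^2}{F^2}\bigl(\|u\|_\omega^2+F^2\alpha^2\bigr)\,.
\end{equation}
We have therefore shown that
\begin{equation}
Q_0(u_1,0)\le s\,\frac{F^2}{v^2}\,\|u_1\|_\omega^2\qquad\Longrightarrow\qquad\mpi^2\le s\,.
\label{master}
\end{equation}

Let us first take $u_1=\hat u$. By Eq.~(\ref{SD0}), $K\hat u=\hat D\hat u$, so the kernel drops out:
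\begin{equation}
Q_0(\hat u,0)=\ip{\hat u}{(\Sigma^2-\hS^2)\hat u}\le\delta\,\ip{\hat u}{\hat u}\,.
\end{equation}
For $s\le4m_t^2/3$ we have $\omega=c$. Eq.~(\ref{master}) then gives our main result,
\begin{equation}
\boxed{\ \mpi^2\le\frac{\delta}{c}\,\frac{v^2}{F^2}\qquad\text{whenever}\quad
\frac{\delta}{c}\,\frac{v^2}{F^2}\le\frac43\,m_t^2\ }
\label{first}
\end{equation}
which is Eq.~(\ref{main}). The one-loop QCD value $\eta=0.045$ raises the bound on $\mpi$ by $5\%$ relative to $\eta=0$.

To reach smaller $\hm$, assume that $K$ is positive semidefinite and take $u_1=\hS/D$. From $\ip{u_1-\hat u}{K(u_1-\hat u)}\ge0$ we get $\ip{u_1}{Ku_1}\ge2\ip{u_1}{\hS}-\ip{\hat u}{\hS}$. Hence
\begin{equation}
Q_0(u_1,0)\le\Bigl\langle\hS^2,\frac1{\hat D}-\frac1D\Bigr\rangle
\le\delta\,\Bigl\langle\frac{\hS^2}{D^2},\,1+\frac\delta x\Bigr\rangle\,,
\end{equation}
where we used $D/\hat D\le1+\delta/x$. Define
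\begin{equation}
\ell=\int_0^{\Lambda^2}\frac{x\,dx}{D^2}\,\frac{\hS^2}{\hm^2}\,.
\end{equation}
This is a logarithmic measure of the range of the condensate. In the NJL model $\ell\simeq\ln(\MC^2/m_t^2)-1$. Eq.~(\ref{Dlow}) implies
\begin{equation}
\int_0^{\Lambda^2}\frac{dx}{D^2}\le\frac1{(1-\eta)m_t^2}\,,\qquad
\int_0^{\Lambda^2}\frac{x\,dx}{D^3}\le\frac1{2(1-\eta)^2m_t^2}\,.
\end{equation}
We insert these and $\hS\le\hm$ into Eq.~(\ref{master}). The result is that $\mpi^2\le s$ for every $s\le3m_t^2$ that satisfies
\begin{equation}
\boxed{\ s\left[c-\frac{(3s-4m_t^2)_+}{32(1-\eta)^2m_t^2\,\ell}\right]\ \ge\
\delta\,\frac{v^2}{F^2}\left[1+\frac{\delta}{(1-\eta)m_t^2\,\ell}\right]\ }
\label{second}
\end{equation}

Since $\delta<m_t^2$, setting $\delta=m_t^2$ in Eq.~(\ref{second}) gives a bound that does not depend on how the top mass is shared between topcolor and ETC. For small $\eta$, large $\ell$ and $v^2/F^2<3/2$, it reads
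\begin{equation}
\mpi^2\le2m_t^2\,\frac{v^2}{v^2-\fp^2}\,\bigl[1+O(\eta)+O(1/\ell)\bigr]\,.
\label{universal}
\end{equation}
This is the statement that replaces the $70\,\GeV$ bound.

\section{The NJL limit}
\label{NJL}

\subsection{Solution of the BS equation}

Let $K=g$ be constant and $\Lambda=\MC$. We drop corrections of relative order $m_t^2/\MC^2$ and write
\begin{equation}
L=\ln\frac{\MC^2}{m_t^2}\,,\qquad k=\frac{N_cm_t^2}{8\pi^2}\,,\qquad
d=1-\frac{\hm^2}{m_t^2}\,,\qquad r=\frac{s}{m_t^2}\,.
\end{equation}
With $\Pi(s)=\ip{1}{G_s}$, we have $\Pi(0)=(N_c/4\pi^2)(\MC^2-m_t^2L)$. The SD equations become $m_0=m_t[1-g\Pi(0)]$ and $1/g=\ip{1}{1/\hat D}$. They imply
\begin{equation}
E\equiv\frac{m_0m_t}{g}=2km_t^2\,\bigl[dL+(1-d)\ln(1-d)\bigr]\,.
\label{E}
\end{equation}
Put $\Gamma=m_t\theta_t$ and $sf^2(s)=m_t^2[\Pi(s)-\Pi(0)]$. Eq.~(\ref{BS}) reduces to
\begin{equation}
[E-sf^2(s)]\,\theta_t=E\theta\,,\qquad (E-F^2s)\,\theta=E\theta_t\,.
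\end{equation}
Besides $s=0$, the determinant vanishes at
\begin{equation}
s=E\left[\frac1{f^2(s)}+\frac1{F^2}\right]\,.
\label{pole}
\end{equation}

To find $f^2(s)$, write $D_\pm=p_\pm^2+m_t^2$ and $2G_s=1/D_++1/D_-+s/(D_+D_-)$. In $\int dx\,x\,\overline{G_s}$, the momentum shift in the first two terms leaves the surface term $(P^2/32)\,[4x^2(1/D)']_{x=\MC^2}=s/8$. The third term is the usual bubble~\cite{Klevansky}, $\int dx\,x\,\overline{1/(D_+D_-)}=L-1+\varphi(r)$, where
\begin{equation}
\varphi(r)=-\int_0^1dt\,\ln[1-t(1-t)r]=2-2\sqrt{\frac4r-1}\,\arcsin\frac{\sqrt r}2\,.
\end{equation}
Thus $f^2(s)=k[L-\frac34+\varphi(r)]$ and $\fp^2=k(L-\frac34)$. The value $r=\mpi^2/m_t^2$ solves
\begin{equation}
r=2\bigl[dL+(1-d)\ln(1-d)\bigr]\left[\frac1{L-\frac34+\varphi(r)}+\frac k{F^2}\right]\,.
\label{exact}
\end{equation}
The right-hand side decreases with $r$ and, for $L>1$, increases with $d$. The root is therefore unique and is largest at criticality, $d\to1$.

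As $L\to\infty$ at fixed $d$ and $\fp/F$, Eq.~(\ref{exact}) gives $r\to2d\,v^2/F^2$. This is Eq.~(\ref{first}) with $\eta=0$, taken as an equality. Neither the coefficient $2$ nor the factor $v^2/F^2$ can be reduced in a bound valid for the whole class. The same is true of the leading term of Eq.~(\ref{universal}).

\subsection{Comparison with earlier estimates}

We take the values $m_t=172\,\GeV$ and $\MC=5\,\TeV$ used in Ref.~\cite{FY}. Then $L=6.74$, $\fp=82\,\GeV$, $v^2/F^2=1.125$ and $k/F^2=0.0209$. Table~\ref{tab} evaluates the formulas above. Every entry has a spontaneous top condensate and $m_0<1.4\,\GeV$. The top-pion passes $70\,\GeV$ at $m_t-\hm\simeq7\,\GeV$ and reaches $264\,\GeV$. The bound of Ref.~\cite{FY} is therefore false in the model from which it was derived.

\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
$\hm$ & 167 & 150 & 120 & 86 & $\to0$\\
$m_0$ & 0.068 & 0.29 & 0.64 & 0.96 & 1.37\\
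\hline
$\mpi$ from Eq.~(\ref{exact}) & 61 & 124 & 183 & 223 & 264\\
upper bound of Sec.~\ref{mass} & 62 & 127 & 185 & 241 & 287\\
Eq.~(\ref{FY}) with $m_t^{(0)}=m_t-\hm$ & 16 & 31 & 41 & 43 & 0\\
\hline
\end{tabular}
\caption{Masses in GeV in the NJL limit. The upper bound is Eq.~(\ref{first}) in the first three columns and Eq.~(\ref{second}) in the last two, rounded up.}
\label{tab}
\end{table}

The origin of the discrepancy can be identified. The Dashen formula and the invariance of $m_0\bar tt$ under renormalization are both correct. What fails is the last relation in Eq.~(\ref{FY}). To first order in $m_0$, Eq.~(\ref{E}) with $1/g\simeq N_c\MC^2/4\pi^2$ gives
\begin{equation}
m_t-\hm=\frac{m_0\MC^2}{2\hm^2(L-1)}=\frac{m_t^{(0)}}{2(L-1)}\,.
\end{equation}
The rescaled parameter $m_t^{(0)}$ is thus not the shift of the top mass. It is larger by $2(L-1)\simeq11$, and this logarithm cancels the one in $\fp^2$.

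The cancellation is not special to the NJL model. Pairing Eq.~(\ref{SD}) with $\hat u$ and Eq.~(\ref{SD0}) with $u_0$ gives, for any kernel,
\begin{equation}
\ip{m_0}{\hat u}=\ip{u_0}{(\Sigma^2-\hS^2)\,\hat u}\,.
\end{equation}
This is the finite-$m_0$ form of the identity of Ref.~\cite{LK}. Its left-hand side is the Dashen product, and its right-hand side contains the same logarithmic integral as $\fp^2$.

Hill's estimate, $\mpi^2\simeq2(m_0/m_t)\MC^2/L$~\cite{Hill}, agrees with Eq.~(\ref{pole}) at leading logarithm when mixing is neglected. Eq.~(\ref{E}) adds that spontaneous condensation requires $m_0/m_t\lesssim L\,m_t^2/\MC^2$. The top-pion therefore cannot be made heavy by raising $\MC$.

\subsection{The charged top-pion}

In the $t\bar b$ channel the loop is $p_+\!\cdot p_-/(D_+p_-^2)$. Twice this equals $1/D_++1/p_-^2+(s-m_t^2)/(D_+p_-^2)$. We integrate at spacelike $P$ and continue to $0<r<1$. The surface term is again $s/8$, and the bubble is $L+\psi(r)$, with
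\begin{equation}
\psi(r)=-\int_0^1dt\,\ln(1-tr)=\sum_{n\ge1}\frac{r^n}{n(n+1)}\,.
\end{equation}
The value at $P=0$ is the same $\Pi(0)$. Eq.~(\ref{pole}) therefore holds with $f^2$ replaced by
\begin{equation}
f_\pm^2(s)=k\left[L+\frac14-\frac{1-r}{r}\,\psi(r)\right]\ge k\left(L-\frac14\right)\,,
\end{equation}
where we used $\psi(r)/r\le1/[2(1-r)]$. Since $\varphi(r)\le2-\pi/\sqrt3<1/2$ for $r\le1$, we have $f_\pm^2>f^2$. Whenever the neutral top-pion is lighter than the top quark, the charged one is lighter still.

For the parameters of Table~\ref{tab}, Eq.~(\ref{first}) then shows that $t\to\pi_t^+b$ is open whenever $\hm\ge129\,\GeV$. Searches for this decay excluded charged top-pions up to about $145\,\GeV$ in the parameter range studied in Ref.~\cite{LHC}. Where such a limit applies, ETC must raise the top mass by more than $29\,\GeV$.

\section{Summary and discussions}
\label{sum}

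We have bounded the neutral top-pion pole mass in large-$N_c$ TC2 to all orders in the ETC-induced mass. The timelike BS equation is a self-adjoint problem. The eaten NG boson and the chiral-limit solution of the SD equation span a trial space on which the kernel can be eliminated. This gives Eqs.~(\ref{first}) and (\ref{second}), under the hypothesis (\ref{eta}) on the running of the mass function. That hypothesis is exact in the NJL model and holds for heavy boson exchange. For QCD we checked it to first order in $\alpha_s$.

The idea of Ref.~\cite{FY}, that the top mass limits the top-pion mass, survives, but the value $70\,\GeV$ does not. The scale of the bound is $\sqrt{2(m_t^2-\hm^2)}$, with no logarithmic suppression. For the $5\,\GeV$ shift favored in that paper, the NJL mass is $61\,\GeV$, where Eq.~(\ref{FY}) gives $16\,\GeV$. Conversely, a top-pion heavier than Eq.~(\ref{second}) allows at $\delta=m_t^2$ would rule out a spontaneous topcolor condensate of range $\ell$. In the NJL limit it would mean that topcolor is subcritical and that the top condensate is induced by ETC.

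Our results do not include $1/N_c$ corrections, the subleading Dirac amplitudes of gauge boson exchange, or further technipions that mix with the top-pion. The statement about the charged state was derived only in the NJL limit. The full vector-exchange ladder is the natural next case. It will need a further idea, because the positivity used in Eq.~(\ref{G}) is not available for all of its Dirac components.

\end{document}
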